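\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\asc}{{\rm asc}}
\newcommand{\col}{{\rm col}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\begin{center}
{\large\bf Flag polytopes for binomial $\s$-Eulerian polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Haglund and Zhang attached a binomial Eulerian polynomial to every sequence $\s$ of positive integers and proved that it is real-rooted. They asked how these polynomials relate to the $h$-polynomials of the spheres $\Delta(\Gamma)$ that Athanasiadis builds from triangulations $\Gamma$ of a simplex. We show that for every $\s$ the polynomial equals $h(\Delta(\Gamma),z)$, where $\Gamma$ is an explicit iterated edge subdivision of the simplex. Two applications are given. First, every binomial $\s$-Eulerian polynomial is the $h$-polynomial of a flag simplicial polytope, and its $\gamma$-vector is the $f$-vector of a flag complex. Second, if consecutive entries of $\s$ have a constant greatest common divisor, then the Ehrhart $h^*$-polynomials of all faces of the $\s$-lecture hall simplex are realized by a single flag triangulation.

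\medskip
\noindent\textbf{AMS Classification 2020:} 05A15, 05E45, 52B05, 52B20.

\section{Introduction}

The binomial Eulerian polynomials come from geometry. Postnikov, Reiner, and Williams~\cite{PRW} found them as the $h$-polynomials of a family of flag polytopes, the stellohedra. Haglund and Zhang~\cite{HZ} proved their real-rootedness by placing them in a much larger family, defined in terms of inversion sequences. The purpose of this paper is to give the whole family a geometric meaning.

Fix positive integers $\s=(s_1,\ldots,s_n)$, and let $\mathcal I_n^{\s}$ be the set of integer vectors $\e=(e_1,\ldots,e_n)$ with $0\le e_i<s_i$. Put $y_i=e_i/s_i$ and $y_0=y_{n+1}=0$. An index $i\in\{0,\ldots,n\}$ is an \emph{ascent}, a \emph{collision}, or a \emph{descent} of $\e$ according as $y_i<y_{i+1}$, $y_i=y_{i+1}$, or $y_i>y_{i+1}$. Write $\asc(\e)$ and $\col(\e)$ for the numbers of ascents and collisions. The \emph{binomial $\s$-Eulerian polynomial} is
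\[
\widetilde E_n^{\s}(z)=\sum_{\e\in\mathcal I_n^{\s}}(1+z)^{\col(\e)}z^{\asc(\e)}.
\]
Replacing the factor $1+z$ by $1$ or by $0$ gives the $\s$-Eulerian polynomial $E_n^{\s}(z)$ and the $\s$-derangement polynomial $d_n^{\s}(z)$. These are real-rooted by Savage and Visontai~\cite{SV} and by Gustafsson and Solus~\cite{GS}, respectively.

Let $\Gamma$ be a triangulation of the simplex on $\{v_0,\ldots,v_n\}$. For $F\subseteq\{0,\ldots,n\}$, let $\Gamma_F$ be its restriction to the face spanned by the $v_j$ with $j\in F$. Take new vertices $u_0,\ldots,u_n$. Athanasiadis~\cite{A12,A18} introduced the sphere $\Delta(\Gamma)$ whose faces are the sets
\[
G\cup\{u_j:j\notin F\},\qquad F\subseteq\{0,\ldots,n\},\quad G\in\Gamma_F.
\]
For the trivial triangulation this is the boundary of a cross-polytope. In \cite[Section~3.3]{HZ} it is asked how the polynomials $h(\Delta(\Gamma),z)$ are related to $\widetilde E_n^{\s}(z)$. They were known to agree, for suitable flag triangulations $\Gamma$, when $\s$ is $(2,3,\ldots,n+1)$, $(r(n+1),\ldots,3r,2r)$, or $(r,\ldots,r)$; see \cite{PRW,A18,HZ}.

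Two general approaches come close to this question. Guo and Kang~\cite{GK} recently proved that every monic palindromic real-rooted polynomial with nonnegative integer coefficients is the $h$-polynomial of a simplicial polytope. Flagness cannot be added to their conclusion. For example, $(1+z)^4+2mz(1+z)^2+(m^2-2)z^2$ is real-rooted, but for large $m$ it is not the $h$-polynomial of any flag sphere, by a theorem of Adamaszek and Hladk\'y~\cite{AH}. On the other hand, a unimodular triangulation $\Gamma$ of the $\s$-lecture hall simplex would satisfy $h(\Delta(\Gamma),z)=\widetilde E_n^{\s}(z)$. Its existence is a conjecture of Hibi, Olsen, and Tsuchiya~\cite[Conjecture~5.2]{HOT}, which has been verified for special sequences~\cite{BBKSZ,BS,CJP}. We do not prove that conjecture. Instead we construct $\Gamma$ directly, with no condition on $\s$.

An \emph{edge subdivision} is the stellar subdivision of a simplicial complex at an edge.

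\begin{thm}\label{main}
For every sequence $\s=(s_1,\ldots,s_n)$ of positive integers, there is a triangulation $\Gamma$ of the $n$-simplex, obtained from the trivial one by successive edge subdivisions, such that
\[
h(\Delta(\Gamma),z)=\widetilde E_n^{\s}(z).
\]
\end{thm}

Section~\ref{layers} contains the proof. We fold the recurrence of \cite{HZ} under the symmetry $y\mapsto 1-y$ and realize each of its terms by inserting a layer into a sphere. The main difficulty is caused by collisions at nonzero values. Section~\ref{apps} gives the two applications, to flag polytopes and to lecture hall simplices.

\section{Layers}\label{layers}

We begin with the folded recurrence. Let
\[
\Theta_0=\emptyset,\qquad \Theta_i=\{k/s_i:1\le k\le s_i/2\}\quad(1\le i\le n),
\]
and let $\chi(S)$ be the indicator of a statement $S$. Set $H_{-1}=1$ and $H_0=1+z$. For $i\ge1$ and $\theta\in\Theta_i$, define polynomials in $z$ by
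\begin{align}
B_i(\theta)&=H_{i-2}+\sum_{\eta<\theta}V_{i-1}(\eta)
 +\chi(\theta\in\Theta_{i-1})\big((1+z)B_{i-1}(\theta)+zC_{i-1}(\theta)\big),\label{B}\\
C_i(\theta)&=\sum_{\eta>\theta}W_{i-1}(\eta)
 +\chi(\theta\in\Theta_{i-1},\,\theta<\tfrac12)\big(B_{i-1}(\theta)+(1+z)C_{i-1}(\theta)\big),\label{C}\\
H_i&=(1+z)H_{i-1}+z\sum_{\theta\in\Theta_i}W_i(\theta).\label{H}
\end{align}
Here $\eta$ runs over $\Theta_{i-1}$, and
\[
V_i(\theta)=(1+z)B_i(\theta)+2zC_i(\theta),\qquad
W_i(\theta)=\begin{cases}2B_i(\theta)+(1+z)C_i(\theta),&\theta<\frac12,\\ B_i(\theta),&\theta=\frac12.\end{cases}
\]
Note that $C_i(\frac12)=0$.

\begin{lem}\label{rec}
We have $H_n=\widetilde E_n^{\s}(z)$.
\end{lem}

\begin{proof}
Let $P_i(y)$ enumerate the sequences $(y_1,\ldots,y_i)$ with $y_i=y$, where each index $0,\ldots,i-1$ contributes $z$, $1+z$, or $1$ according as it is an ascent, a collision, or a descent. Put $P_i(y)=0$ if $y$ is not a possible value of $y_i$. Then $P_0(0)=1$, and for each possible value $y$ of $y_i$ we have, as in \cite{HZ},
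\[
P_i(y)=z\sum_{x<y}P_{i-1}(x)+(1+z)P_{i-1}(y)+\sum_{x>y}P_{i-1}(x).
\]
We show by induction on $i$ that, for $\theta\in\Theta_i$,
\[
P_i(0)=H_{i-1},\quad P_i(\theta)=z\big(B_i(\theta)+C_i(\theta)\big),\quad
P_i(1-\theta)=z\big(B_i(\theta)+zC_i(\theta)\big).
\]
By the induction hypothesis, the sum of $P_{i-1}$ over the set $\{\eta,1-\eta\}$ is $zW_{i-1}(\eta)$, and $zP_{i-1}(\eta)+P_{i-1}(1-\eta)=zV_{i-1}(\eta)$ for $\eta<\frac12$. The first fact gives $P_i(0)=H_{i-1}$. The contributions to $P_i(\theta)$ and $P_i(1-\theta)$ are as follows, with $B=B_{i-1}(\theta)$ and $C=C_{i-1}(\theta)$:
\[
\begin{array}{l|l|l}
\text{values of }x&P_i(\theta)/z&P_i(1-\theta)/z\\\hline
0&H_{i-2}&H_{i-2}\\
\eta,\ 1-\eta\text{ with }\eta<\theta&V_{i-1}(\eta)&V_{i-1}(\eta)\\
\eta,\ 1-\eta\text{ with }\eta>\theta&W_{i-1}(\eta)&zW_{i-1}(\eta)\\
\theta,\ 1-\theta\text{ with }\theta<\frac12&(2+z)B+(1+2z)C&(1+2z)B+(2z+z^2)C\\
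\theta=\frac12&(1+z)B&(1+z)B
\end{array}
\]
The last two rows occur only if $\theta\in\Theta_{i-1}$. By \eqref{B} and \eqref{C}, the columns sum to $B_i(\theta)+C_i(\theta)$ and $B_i(\theta)+zC_i(\theta)$. Finally, $\widetilde E_n^{\s}(z)=(1+z)P_n(0)+\sum_{y\ne0}P_n(y)=H_n$.
\end{proof}

For a pure simplicial complex $X$ of dimension $d-1$, write
\[
h(X)=h(X,z)=\sum_{F\in X}z^{|F|}(1-z)^{d-|F|}.
\]
Taking a cone does not change $h$, and suspension multiplies it by $1+z$. Subdividing an edge $e$ adds $z\,h(\lk\,e)$; see \cite{Gal}. If $X_1$ and $X_2$ have the same dimension and meet in codimension one, then
\begin{equation}\label{glue}
h(X_1\cup X_2)=h(X_1)+h(X_2)-(1-z)h(X_1\cap X_2).
\end{equation}

By a \emph{disc} in a simplicial sphere we mean a full-dimensional subcomplex $D$ that is an iterated edge subdivision of a cone over a sphere. Its boundary $\partial D$ is an induced subcomplex of $D$. Every facet of the sphere through an interior vertex of $D$ lies in $D$. Define $\beta(D)$ and $\kappa(D)$ by
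\[
\beta(D)=h(\partial D),\qquad h(D)=\beta(D)+z\kappa(D).
\]
Thus $\kappa(D)=0$ when $D$ is the cone over its boundary.

Let $a$ be a vertex of a sphere $K$, and let $D$ be a disc in $\lk\,a$. Let $D'$ be a copy of $D$ sharing exactly $\partial D$ with it, and let $r$ be a new vertex. To \emph{insert a layer} on $D$ is to replace the join $a*D$ by
\[
\big(r*(D\cup D')\big)\cup(a*D').
\]
We call $a$ the \emph{host} and $r$ the \emph{apex} of the layer. The link of the host does not change up to isomorphism. This operation is similar to Reading's unzipping of posets~\cite{R}.

\begin{lem}\label{layer}
Let $K'$ be obtained from $K$ by inserting a layer as above, and put $\beta=\beta(D)$ and $\kappa=\kappa(D)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $h(\lk\,r)=(1+z)\beta+2z\kappa$. The insertion adds $z\big(2\beta+(1+z)\kappa\big)$ to the $h$-polynomial of $K$, and of any ball in $K$ containing $a*D$.
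\item If $D$ is the closed star of a vertex $p$ in $\lk\,a$, then $K'$ is obtained by two edge subdivisions, which turn the edge $pa$ into a path $p,r,p',a$. Either $r$ or $p'$ may be created first.
\item Let $e$ be an edge of $K$ not containing $a$. Subdividing $e$ and then inserting the layer gives the same complex as subdividing $e$ in $K'$, together with its copy in $D'$ if $e$ is an interior edge of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{glue}, $h(D\cup D')=2h(D)-(1-z)\beta=(1+z)\beta+2z\kappa$. Again by \eqref{glue}, the insertion adds
\[
h(D\cup D')-(1-z)h(D)=2z\beta+z(1+z)\kappa.
\]
This proves (a). For (b), write $D=p*Y$. The inserted complex is the join of $Y$ with the path $p,r,p',a$. For (c), if $e\notin D$, then $e$ belongs neither to $a*D$ nor to the inserted complex, so the two operations do not interact. If $e\in D$, both procedures subdivide $D$ and $D'$ in the same way, and they agree elsewhere.
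\end{proof}

A \emph{history} of a sphere $K$ is a sequence of edge subdivisions, called \emph{steps}, that turns the boundary of a cross-polytope into $K$. A \emph{moment} is a position before, between, or after the steps. If $p$ is a vertex at the moment $\tau$, let $[p,\tau]$ be the disc of $K$ into which the remaining steps subdivide the closed star of $p$. We call $p$ its \emph{center}.

We shall construct spheres $K_0,\ldots,K_n$, where the history of $K_i$ starts from $\{u_0,v_0\}*\cdots*\{u_i,v_i\}$. Each $K_i$ carries the following data.
\begin{itemize}
\item Every step has a \emph{label} in $(0,\frac12]$, and the labels weakly increase along the history. Let $\tau_\theta$ be the moment just after all steps of label at most $\theta$.
\item Certain vertices are \emph{sources}, each with a label in $[0,\frac12)$. The vertex $v_i$ is the only source of label $0$. For a source $a$ of label at most $\theta$, put $R_\theta(a)=[a,\tau_\theta]$. The \emph{full $\theta$-discs} are the discs $R_\theta(a)$ for which $a$ has label less than $\theta$.
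\item For $\theta\in\Theta_i$ there are also \emph{half $\theta$-discs} $[p,\sigma]$, each designated \emph{lower} or \emph{upper}. The moment $\sigma$ follows all steps of label less than $\theta$ and is no later than $\tau_\theta$. If $\theta=\frac12$, it is the last moment.
\end{itemize}
A \emph{$\theta$-disc} is a full or half $\theta$-disc. The full discs will account for the terms of \eqref{B} and \eqref{C} without $\chi$, and the half discs for the collision terms.

\begin{thm}\label{construction}
The spheres $K_i$ and these data can be chosen so that the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item No two full $\theta$-discs share a facet, and no two half $\theta$-discs share a facet.
\item Lower half $\theta$-discs occur only for $\theta=\min\Theta_i$.
\item If $0<\eta<\theta$, then every full $\theta$-disc and every upper half $\theta$-disc is contained in an $\eta$-disc.
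\item We have $h(K_i)=H_i$. For $i<n$ and $\theta\in\Theta_{i+1}$, the sums of $\beta(D)$ and of $\kappa(D)$ over the $\theta$-discs $D$ of $K_i$ are $B_{i+1}(\theta)$ and $C_{i+1}(\theta)$, respectively.
\item No $u_j$ is the center of a $\theta$-disc or an endpoint of a subdivided edge.
\end{enumerate}
\end{thm}

\begin{proof}
Take $K_0=\{u_0,v_0\}$, with the empty history. Its only $\theta$-disc is the point $v_0$, which has $\beta=1$ and $\kappa=0$. Suppose now that $K_{i-1}$ has been constructed.

\medskip\noindent\emph{The moves.}
Start from the suspension $K_{i-1}*\{u_i,v_i\}$, with the history inherited from $K_{i-1}$. We run through $\theta\in\Theta_i$ in increasing order and make one \emph{move} of label $\theta$ for each $\theta$-disc of $K_{i-1}$. For a given $\theta$, the discs are taken in the order of their moments, with half discs before full discs.

The sources of $K_i$ will be $v_i$ and the apexes of the layers inserted by these moves. An apex has the label of its move. Throughout the construction, the link of $v_i$ is a copy of $K_{i-1}$, and the link of the apex of a layer on $D_0$ consists of two copies of $D_0$. In particular, after each move the sources are adjacent neither to one another nor to $u_i$.

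For a $\theta$-disc $D=[p,\tau]$, choose a host $a$ and a copy of $D$ in its link as follows.
\begin{itemize}
\item If $\theta=\min\Theta_i$, or if $D$ is a lower half disc, take $a=v_i$.
\item Otherwise let $\eta$ be the predecessor of $\theta$ in $\Theta_i$. By (3), $D$ lies in an $\eta$-disc $D_0$. Take for $a$ the apex of the layer on $D_0$. Use the first copy of $D_0$ in $\lk\,a$ if $D$ is full, and the second copy if $D$ is a half disc.
\end{itemize}
We keep the names $D$ and $p$ for the chosen copies.

If $\theta<\frac12$, the move inserts a layer on $D$ with host $a$. We record it in the history as follows. Go to the point where the steps of $K_{i-1}$ up to $\tau$, all their copies, and all earlier moves have been performed. There $D$ is the closed star of $p$ in $\lk\,a$, so Lemma~\ref{layer}(b) provides two consecutive steps, which we label $\theta$. All later steps are copies of steps of $K_{i-1}$, and so their edges do not contain $a$. We duplicate them as prescribed by Lemma~\ref{layer}(c), keeping their labels.

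If $\theta=\frac12$, then $\tau$ is the last moment and $D=p*Y$ is a closed star. The move subdivides $pa$ once, by a new vertex $w$, at the end of the history. We label this step $\frac12$ and put $D'=w*Y$.

Let $K_i$ be the resulting sphere. By Lemma~\ref{layer}(c), it is also obtained from the suspension of the finished sphere $K_{i-1}$ by making the moves in the same order. We use this description from now on, together with the following observation:
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{A move deletes only faces that contain both its host and an interior vertex of its disc.}
\end{equation}
If $\Theta_i$ is empty, there are no moves and no half discs, and the next two parts of the proof are vacuous.

\medskip\noindent\emph{Moves with a common host.}
An apex hosts moves of only one label. By (1) and the choice of copies, their discs share no facet.

The moves hosted by $v_i$ fall into at most two consecutive batches. Put $\theta_1=\min\Theta_i$.
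\begin{itemize}
\item Suppose that $\theta_1\in\Theta_{i-1}$. The first batch uses the half $\theta_1$-discs and the second uses the full $\theta_1$-discs. There are no others, since lower half discs have label $\min\Theta_{i-1}\le\theta_1$ by (2).
\item Suppose that $\theta_1\notin\Theta_{i-1}$. The first batch uses the full $\theta_1$-discs. The second uses the lower half discs, provided that their common label belongs to $\Theta_i$.
\end{itemize}
In both cases, (1) shows that the discs within a batch share no facet, and the first batch precedes all other moves. Hence $(*)$ has two consequences.
\begin{itemize}
\item For a move in the first batch, $D$ lies in the original copy of $K_{i-1}$, so $u_i*D$ is a subcomplex of $K_i$.
\item For any other move, no later move alters $a*D'$, so $a*D'$ is a subcomplex of $K_i$.
\end{itemize}

\noindent\emph{The half discs of $K_i$.}
Define the \emph{body} $N$ of a move of label $\theta$ to be $R_\theta(r)$ if the move inserts a layer with apex $r$, and to be $p*w*Y$ if $\theta=\frac12$. In either case $\partial N=D\cup D'$. To each move we attach one half $\theta$-disc:
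\begin{align*}
&N\cup(u_i*D),\quad\text{designated lower, for a move in the first batch;}\\
&N\cup(a*D'),\quad\text{designated upper, for every other move.}
\end{align*}
These have the required form. For a layer in the first batch, create $p'$ before $r$. The half disc is then $[p,\sigma]$, where $\sigma$ is the moment between the two steps. For any other layer, create $r$ first; the half disc is then $[r,\sigma]$. For $\theta=\frac12$, the lower and upper half discs are the final closed stars of $p$ and of $w$, respectively.

\medskip\noindent\emph{Properties {\rm(1)--(3)} and {\rm(5)}.}
Property (2) holds by definition. Property (5) is inherited from $K_{i-1}$, because the new subdivided edges and centers involve only sources, new vertices, and copies of old centers and of old subdivided edges.

The full $\theta$-discs arise from the stars of pairwise nonadjacent vertices at the same moment, so they share no facet. The bodies of distinct moves of label $\theta$ also share no facet. For $\theta<\frac12$ the reason is the same, and for $\theta=\frac12$ each body is created by its own move and is never altered, by $(*)$. These bodies contain neither $u_i$ nor the host of a move of label $\theta$. Each remaining facet of a half $\theta$-disc contains exactly one such vertex. Two of the cones $u_i*D$ and $a*D'$ with the same cone point have bases sharing no facet, as shown above. This proves (1).

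For (3), let $E$ be a full $\theta$-disc $R_\theta(a)$, or the upper half disc of a move of label $\theta$ with host $a$. Then $E\subseteq[a,\tau]$ for some moment $\tau$ no earlier than $\tau_\eta$. The disc $[a,\tau]$ can only shrink as $\tau$ increases. Moreover, the star of an apex just after its move lies in the star of its host just before that move. Pass from $a$ to successive hosts until the first source $a_0$ of label at most $\eta$ is reached, allowing $a_0=a$. Then $E\subseteq R_\eta(a_0)$. This is a full $\eta$-disc if $a_0$ has label less than $\eta$. Otherwise it is a body, and it lies in a half $\eta$-disc.

\medskip\noindent\emph{Property {\rm(4)}.}
Define the \emph{weight} of a move on $D$ to be $2\beta(D)+(1+z)\kappa(D)$ if it inserts a layer, and $\beta(D)$ otherwise. Each move adds $z$ times its weight to the $h$-polynomial. By (4) for $K_{i-1}$, the moves of label $\eta$ have total weight $W_i(\eta)$. Hence $h(K_i)=H_i$ by \eqref{H}. By Lemma~\ref{layer}(a), the apexes $r$ of label $\eta$ satisfy $\sum h(\lk\,r)=V_i(\eta)$. Also $h(\lk\,v_i)=H_{i-1}$.

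Fix $\theta$. For a source $a$ of label at most $\theta$, the disc $R_\theta(a)$ is obtained from the cone over a copy of $\lk\,a$ by making those moves of label greater than $\theta$ that take place in it. Let $\Omega(a)$ be their total weight. Then
\begin{equation}\label{region}
\beta(R_\theta(a))=h(\lk\,a),\qquad \kappa(R_\theta(a))=\Omega(a).
\end{equation}
Every move of label greater than $\theta$ takes place in exactly one of these discs. Therefore
\begin{equation}\label{omega}
\sum_a\Omega(a)=\sum_{\eta\in\Theta_i,\ \eta>\theta}W_i(\eta),
\end{equation}
where $a$ runs over the sources of label at most $\theta$.

Now let $E$ be the half disc of a move of label $\theta$ on $D$, and put $\beta=\beta(D)$ and $\kappa=\kappa(D)$. The boundary of $E$ is a copy of $D$ together with a cone over $\partial D$. By \eqref{glue},
\[
\beta(E)=h(D)+z\beta=(1+z)\beta+z\kappa.
\]
If $\theta=\frac12$, then $E$ is a closed star and $\kappa(E)=0$. If $\theta<\frac12$, then \eqref{glue} and \eqref{region} give
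\[
h(E)=h(N)+z\,h(D)=(1+z)\beta+2z\kappa+z\Omega(r)+z(\beta+z\kappa),
\]
so that
\[
\kappa(E)=\Omega(r)+\beta+(1+z)\kappa.
\]
Sum these formulas over the half $\theta$-discs, using (4) for $K_{i-1}$. Add \eqref{region} over the full $\theta$-discs, and apply \eqref{omega}. The results are the right-hand sides of \eqref{B} and \eqref{C} with $i$ replaced by $i+1$. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The history of $K_n$ starts from $\Delta(\Gamma_0)$, where $\Gamma_0$ is the trivial triangulation of the simplex. The edges of a sphere $\Delta(\Gamma)$ that avoid $u_0,\ldots,u_n$ are exactly the edges of $\Gamma$. Subdividing such an edge turns $\Delta(\Gamma)$ into $\Delta(\Gamma')$, where $\Gamma'$ is the corresponding edge subdivision of $\Gamma$. By Theorem~\ref{construction}(5), it follows that $K_n=\Delta(\Gamma)$ for an iterated edge subdivision $\Gamma$ of $\Gamma_0$. Theorem~\ref{construction}(4) and Lemma~\ref{rec} give $h(K_n)=H_n=\widetilde E_n^{\s}(z)$.
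\end{proof}

\section{Applications}\label{apps}

\subsection{Flag polytopes and $\gamma$-vectors}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. A simplicial polytope is flag if its boundary complex is. The \emph{$\gamma$-vector} of a palindromic polynomial of degree $d$ consists of its coefficients in the basis $z^j(1+z)^{d-2j}$.

\begin{thm}
For every $\s$, the polynomial $\widetilde E_n^{\s}(z)$ is the $h$-polynomial of a flag simplicial polytope of dimension $n+1$. Moreover, there is a flag complex having exactly $\gamma_j$ faces with $j$ vertices for each $j$, where $(\gamma_j)$ is the $\gamma$-vector of $\widetilde E_n^{\s}(z)$.
\end{thm}

\begin{proof}
The sphere $K_n$ is obtained from the boundary of the $(n+1)$-dimensional cross-polytope by edge subdivisions. An edge subdivision preserves flagness, and a stellar subdivision of the boundary of a simplicial polytope is again such a boundary. This gives the first statement. Aisbett~\cite{Ai} and Volodin~\cite[Theorem~1]{V} proved that the $\gamma$-vector of any sphere obtained from the boundary of a cross-polytope by edge subdivisions is the $f$-vector of a flag complex. This gives the second.
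\end{proof}

Together with \cite[Theorem~1.1]{HZ}, this assigns to each sequence $\s$ a flag polytope whose $h$-polynomial is real-rooted. Such real-rootedness fails for flag polytopes in general~\cite{Gal}.

\subsection{Lecture hall simplices}

The \emph{$\s$-lecture hall simplex} is
\[
\mathcal P^{\s}=\Big\{(a_1,\ldots,a_n)\in\mathbb R^n:0\le\frac{a_1}{s_1}\le\cdots\le\frac{a_n}{s_n}\le1\Big\}.
\]
Its vertices are $(0,\ldots,0,s_{j+1},\ldots,s_n)$ for $0\le j\le n$. Let $\mathcal P^{\s}_F$ be the face spanned by the vertices with $j\in F$. Its $h^*$-polynomial is the numerator of its Ehrhart series over the denominator $(1-z)^{|F|}$. Recall that the \emph{local $h$-polynomial} of a triangulation $\Gamma$ of the $n$-simplex is $\sum_F(-1)^{n+1-|F|}h(\Gamma_F,z)$.

Gustafsson and Solus~\cite{GS} showed that several classical local $h$-polynomials are $\s$-derangement polynomials. The next theorem goes in the opposite direction.

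\begin{thm}\label{faces}
Suppose that $\gcd(s_i,s_{i+1})$ does not depend on $i$. Then there is a flag triangulation $\Gamma$ of the $n$-simplex such that
\[
h(\Gamma_F,z)=h^*(\mathcal P^{\s}_F,z)\qquad\text{for every nonempty }F\subseteq\{0,\ldots,n\}.
\]
In particular, $E_n^{\s}(z)$ and $d_n^{\s}(z)$ are the $h$-polynomial and the local $h$-polynomial of $\Gamma$.
\end{thm}

\begin{proof}
Let $\Col(\e)$ be the set of collisions of $\e$. The lattice points in the half-open parallelepiped of $\mathcal P^{\s}$ correspond to the sequences $\e\in\mathcal I_n^{\s}$. The $j$th barycentric coordinate of such a point is the fractional part of $y_{j+1}-y_j$, so its height is the number of descents of $\e$. The involution $e_i\mapsto-e_i\bmod s_i$ preserves $\Col(\e)$ and exchanges the numbers of ascents and descents \cite[proof of Theorem~3.1]{GS}. Hence
\begin{equation}\label{hstar}
h^*(\mathcal P^{\s}_F,z)=\sum_{\e:\ j\in\Col(\e)\text{ for all }j\notin F}z^{\asc(\e)}.
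\end{equation}
By inclusion--exclusion, the last assertion of the theorem follows from the first.

Assume first that consecutive entries of $\s$ are coprime, and take the triangulation $\Gamma$ constructed in Section~\ref{layers}. Introduce variables $x_0,\ldots,x_n$. Refine the $h$-polynomial by giving each vertex $u_j$ the weight $x_j$ in place of $z$:
\[
h^x(X)=\sum_{G\in X}z^{|G\setminus\{u_0,\ldots,u_n\}|}\,(1-z)^{d-|G|}\prod_{u_j\in G}x_j.
\]
This polynomial satisfies \eqref{glue}, and it is unchanged by coning with any vertex other than the $u_j$. Suspension by $\{u_i,v_i\}$ multiplies it by $1+x_i$.

Since $\Theta_{i-1}\cap\Theta_i=\emptyset$, no move is made on a half disc. Every cone in the computation for the full discs has its cone point outside $\{u_0,\ldots,u_n\}$. That computation therefore applies to $h^x$, with only two changes: $H_0=1+x_0$, and the factor $1+z$ in \eqref{H} becomes $1+x_i$. All collisions now occur at the value $0$, so the proof of Lemma~\ref{rec} gives
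\[
h^x(\Delta(\Gamma))=\sum_{\e\in\mathcal I_n^{\s}}z^{\asc(\e)}\prod_{j\in\Col(\e)}(1+x_j).
\]
The coefficient of $\prod_{j\notin F}x_j$ is $h(\Gamma_F,z)$ on the left and is \eqref{hstar} on the right.

In general, write $\s=g\s'$, where consecutive entries of $\s'$ are coprime. Let $\Gamma'$ be the triangulation just obtained for $\s'$, and let $\Gamma$ be its $g$-fold edgewise subdivision. Edgewise subdivision preserves flagness and commutes with restriction to faces. It replaces the series $h(\Gamma'_F,z)/(1-z)^{|F|}=\sum_m c_mz^m$ by $\sum_m c_{gm}z^m$; see \cite{BW,BR}. Since $\mathcal P^{\s}_F=g\mathcal P^{\s'}_F$, the Ehrhart series changes in the same way.
\end{proof}

Theorem~\ref{faces} gives the face numbers that a flag unimodular triangulation of $\mathcal P^{\s}$ would have, but it does not place the vertices of $\Gamma$ at lattice points. We also do not know whether its hypothesis can be removed. For general $\s$, our construction is only shown to realize $\widetilde E_n^{\s}(z)$, not each face separately.

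\end{document}
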